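# A short proof of the Gottschalk–Siemssen theorem on the cosmological semiclassical Einstein equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the semiclassical Einstein equation for a free scalar field on flat FLRW spacetimes is well posed and has smooth solutions with Hadamard states, for arbitrary coupling and renormalization constants. The proof consists of one contraction lemma, one Cauchy estimate and one Born series. It also repairs a step of the original argument, which we show to fail in an example.

## 1. Introduction

The semiclassical Einstein equation (SCE) is $G_{\mu\nu}=\kappa\langle T_{\mu\nu}\rangle_\omega$. In flat cosmologies with a conformally coupled field it was solved by Pinamonti [P] and by Pinamonti and Siemssen [PS].

Gottschalk and Siemssen [GS] treat arbitrary coupling and renormalization constants. Their main theorem summarizes their Theorems 5.7 and 5.11. It says that self-consistent initial data exist, and that they determine a unique smooth local solution with a Hadamard state, depending continuously on data and parameters. For vacuum-like data the solution is maximal or global. Their method replaces the state by an infinite sequence of moments.

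Meda, Pinamonti and Siemssen [MPS] later proved local existence and uniqueness for a massive field by working with the state itself. Their solutions have finite regularity and their states need not be Hadamard. I know of no other proof of the theorem of [GS]; see [J, Me] for surveys.

**What is new.**

1. The moment equations are solved by one Cauchy estimate for a $3\times3$ matrix (§4). This replaces the combinatorics of matrix words, the Dyson-series and Gamma-function estimates, and the separate treatment of two classes of weights in [GS].
2. The energy constraint is imposed exactly by an explicit forcing term (§6). No intermediate value argument or computation of vacuum moments is needed.
3. The proof in [GS] assumes that the moments of the evolved state are the solution of the moment equations in a weighted space. This can fail (§7). We avoid the assumption, and obtain a unique maximal smooth Hadamard solution for all self-consistent data, with no growth condition.

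**Borrowed ideas.** The moments, and the idea of switching the equation on, are from [GS]. Integrating the trace equation twice and inverting a logarithmic kernel are from [MPS]; the inverse kernel goes back to Volterra (see [GM]). Substituting an operator into an entire fundamental matrix is classical [GSh]. The exponentially weighted norm is Bielecki's, and the proof of smoothness by time translation is Angenent's parameter trick [A]. No lemma of [GS] or [MPS] is used.

## 2. The equation and the theorem

### Setting

The metric is $a(\tau)^2(-d\tau^2+d\mathbf x^2)$. The field obeys $(\Box+\xi R+m^2)\phi=0$ with $\Box=-\nabla^\mu\nabla_\mu$. Put
$$\nu=6\xi-1,\qquad h=a'/a,\qquad y=a''/a,\qquad V=\nu y+m^2a^2 .$$
Then $R=6y/a^2$, and $\Box f=a^{-4}(a^2f')'$ for functions of $\tau$. The field $\varphi=a\phi$ solves $\varphi''-\Delta\varphi+V\varphi=0$.

All states are homogeneous and isotropic. The Cauchy data of the two-point function are the symmetrized equal-time correlations $\mathcal G(\tau,r)=(\langle\varphi\varphi\rangle,\langle\varphi\varphi'\rangle,\langle\varphi'\varphi'\rangle)$ at distance $r$. The field equation gives
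$$\mathcal G'=(A+B\Delta)\mathcal G,\qquad 
A=\begin{pmatrix}0&2&0\\-V&0&1\\0&-2V&0\end{pmatrix},\quad 
B=\begin{pmatrix}0&0&0\\1&0&0\\0&2&0\end{pmatrix}.\tag{1}$$

We use two standard facts about fields on a fixed background, as does [GS].

**(F1)** [R, SV] Two Hadamard two-point functions differ by a smooth function. The Hadamard property is the same for $\phi$ and $\varphi$. For smooth $V$ it propagates from a neighbourhood of one time slice to all times.

**(F2)** [Mo, HW] In a Hadamard state the renormalized stress tensor is conserved. Its trace is
$$\langle T\rangle=-\Big(\frac\nu2\Box+m^2\Big)\langle\phi^2\rangle+\frac{[v_1]}{4\pi^2}+4c_1m^4-c_2m^2R-(6c_3+2c_4)\Box R,$$
where the $c_i$ are renormalization constants and, for our metrics,
$$[v_1]=\frac{V^2}{8a^4}+\frac{h^2(h^2-y)}{60a^4}+\frac{5\xi-1}{120}\Box R .$$

Define
$$\mathcal T=a^4\big(\langle T\rangle+R/\kappa\big),\qquad \mathcal E=a^2\big(\langle T_{00}\rangle-G_{00}/\kappa\big).$$
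By symmetry, the SCE is equivalent to $\mathcal T=\mathcal E=0$. Conservation says that, for every smooth $a$ and every Hadamard state,
$$\mathcal E'=-h\,\mathcal T.\tag{2}$$

### Moments

Fix a length $\mu$. Let $\psi$ be the digamma function and $\gamma$ Euler's constant. By the Hadamard form, $\mathcal G$ has a termwise differentiable expansion as $r\to0$, with coefficients smooth in $\tau$ and finitely many negative powers:
$$\mathcal G\sim\sum_{n<0}C_nr^{2n}+\sum_{n\ge0}\frac{r^{2n}}{(2n+1)!}\Big[C_n\Big(\log\frac r\mu-\psi(2n+2)\Big)+M_n\Big].$$
The $M_n(\tau)\in\mathbb R^3$ are the moments of [GS]. The functions multiplying the $C_n$ span a $\Delta$-invariant space, because $\Delta f=r^{-1}\partial_r^2(rf)$ and $\psi(n+1)=\psi(n)+1/n$. Comparing coefficients in (1) therefore gives
$$M'=(A+BS)M,\qquad (SM)_n=M_{n+1}.\tag{3}$$

Let $u$ be the first component of $M_0$. At equal times, Synge's function satisfies $2\sigma=a^2r^2(1+h^2r^2/12+O(r^4))$, and the square root of the van Vleck determinant is $1+(y+h^2)r^2/12+O(r^4)$. Also $[v_0]=V/(2a^2)$. So $a^2$ times the Hadamard parametrix with length scale $\lambda$ is
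$$\frac1{4\pi^2r^2}+\frac y{48\pi^2}+\frac V{8\pi^2}\log\frac{ar}{\sqrt2\lambda}+o(1).$$
Hence the first component of $\mathcal G$ is
$$\mathcal G_1=\frac1{4\pi^2r^2}+\frac V{8\pi^2}\Big(\log\frac r\mu+\gamma-1\Big)+u+o(1).\tag{4}$$
Subtracting, with $\lambda_0=\mu e^{1-\gamma}/(\sqrt2\lambda)$, we get
$$a^2\langle\phi^2\rangle=u-\frac y{48\pi^2}-\frac V{8\pi^2}\log(\lambda_0a).$$

Insert this in (F2). The result is
$$\mathcal T=(a^2F')'-m^2a^2u+P(a,h,y),\qquad a^2F=\Lambda(a)\,y-\frac\nu2u,\tag{5}$$
where
$$\Lambda=-12(3c_3+c_4)-\frac1{480\pi^2}+\frac\nu{48\pi^2}+\frac{\nu^2}{16\pi^2}\log(\lambda_0a),$$
$$P=\frac{V^2}{32\pi^2}+\frac{h^2(h^2-y)}{240\pi^2}+c_0a^2y+4c_1m^4a^4+\frac{m^2a^2}{16\pi^2}\big(2V\log(\lambda_0a)+\nu(y+h^2)\big),$$
and $c_0=6/\kappa-6c_2m^2+m^2/(48\pi^2)$. Expanding $\mathcal T=0$ by means of (3) gives the equation in [GS, §5.3].

### First-order form

*Fourth-order case, $\Lambda\not\equiv0$.* The *jet* is $(a,a',a'',a''')$. It is *regular* if $a>0$ and $\Lambda(a)\ne0$. Put $x=(a,h,F,q)$ with $q=a^2F'$. Then $\mathcal T=0$ reads
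$$x'=\big(ah,\ y-h^2,\ q/a^2,\ m^2a^2u-P\big),\qquad y=\frac{a^2F+\nu u/2}{\Lambda(a)}.$$

*Second-order case, $\Lambda\equiv0$.* Here $\nu=0$ and $F=0$, and $P$ is affine in $y$ with slope $c_0a^2-h^2/(240\pi^2)$. The *jet* is $(a,a')$. It is *regular* if $a>0$ and this slope is nonzero. Put $x=(a,h)$. Then $\mathcal T=0$ reads $x'=(ah,\,y-h^2)$, with $y$ determined by $P=m^2a^2u$.

In both cases the trace equation has the form
$$x'=f(x,u),\qquad V=\mathcal V(x,u).\tag{6}$$
The functions $f$ and $\mathcal V$ are smooth on the open set $O$ of regular $(x,u)$, and smooth in the parameters $m,\xi,\kappa,c_i,\lambda$. Parameters are always varied within one of the two cases. The jet and $M_0$ determine $x$, since $u'$ is twice the second component of $M_0$.

Integrating the equation for $q$ gives the following observation.

$(\ast)$ *If, on a bounded interval, a solution of (6) has bounded $u$ and its jet stays in a compact set of regular jets, then $(x,u)$ stays in a compact subset of $O$.*

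### Statement

Let $\mathcal A_\rho$ be the Banach space of sequences with norm
$$\|M\|_\rho=\sum_n|M_n|\frac{\rho^{2n}}{(2n)!}.$$
As in [GS], $M\in\ell^p(w)$ means $(|M_n|/w_n)\in\ell^p$. The *thermal-like* space, $w_n=(2n)!\,c^{2n}$, contains $\mathcal A_{1/c}$ and lies in $\mathcal A_\rho$ for every $\rho<1/c$. The *vacuum-like* space, $w_n=c^n$, lies in every $\mathcal A_\rho$.

A regular jet together with Cauchy data of a state at $\tau=0$ is *self-consistent* if it is induced by some smooth scale factor $a_0$ and Hadamard state $\omega_0$ for which $\mathcal E(0)=0$ and $\mathcal T$ vanishes to infinite order at $0$. These compatibility conditions are necessary for a smooth Hadamard solution; compare [JKMS].

Solutions are understood to have regular jets. A solution on $[0,T_*)$ *breaks down* if its jet stays in no compact set of regular jets.

**Theorem.**

**(A) The moment system.** *Given a regular jet and $M(0)\in\mathcal A_\rho$, the system (3), $\mathcal T=0$ has a smooth solution on an interval $[0,T_*)$, $0<T_*\le\rho/2$. It satisfies $M\in C^\infty([0,T];\mathcal A_s)$ for $T<T_*$ and $0<s<\rho-2T$. It is unique among solutions with $M$ locally bounded in some $\mathcal A_s$, and depends continuously on the data and parameters. Either $T_*=\rho/2$ or it breaks down.*

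*For vacuum-like data, $M$ stays in the same space $\ell^p(w)$, and the solution extends to one that is global or breaks down.*

**(B) Hadamard solutions.** *Self-consistent data determine a unique maximal smooth solution of the full SCE with a Hadamard state. It is global or breaks down. It depends continuously on the data and parameters, where $\xi$ either equals $1/6$ or varies in $\mathbb R\setminus\{1/6\}$.*

**(C) Existence of self-consistent data.** *Let $b_0>0$, $\Lambda(b_0)\neq0$, $b_1\ne0$, $b_2\in\mathbb R$ and $\varepsilon>0$. The full SCE has a smooth solution with a Hadamard state on some interval $I=[\tau_1,\tau_2]$ such that $|a^{(j)}(\tau_1)-b_j|\le\varepsilon$ for $j=0,1,2$. Its moments lie in $C^\infty(I;\ell^p(w))$ for some weight sequence $w$.*

Part (A) is Theorem 5.7 of [GS], and (C) is their Theorem 5.11. Part (B) supplies the assertion of their main theorem about the state.

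Breakdown means that $a$ approaches zero, the leading coefficient degenerates, or the jet becomes unbounded. In [GS] the last alternative is labelled "blow-up $a\to\infty$". Their continuation argument (Proposition 5.3) gives it only for the jet, and that is the sense proved here. Neither proof excludes a blow-up of derivatives with $a$ bounded.

## 3. A contraction lemma

We write $(H*Y)(\tau)=\int_0^\infty H(t)Y(\tau-t)\,dt$, extending $Y$ by zero to the left of its domain. Let $I=[t_0,T]$. Call $\Psi:C(I;\mathbb R^l)\to C(I;\mathbb R^d)$ a *Volterra map* if on each bounded set there is $H\in L^1$ such that, pointwise,
$$|\Psi[Y]-\Psi[\tilde Y]|\le H*|Y-\tilde Y| .$$
Convolutions with locally integrable kernels are Volterra maps. So are sums and compositions of Volterra maps.

**Lemma 1.** *Let $\Psi$ be a Volterra map, $O\subset\mathbb R^d$ open with $\Psi[0](t_0)\in O$, and $\Phi:I\times O\to\mathbb R^l$ smooth. Then*
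$$X=\Psi[\Phi(\cdot,X)]$$
*has a unique maximal continuous solution. It exists on all of $I$ or stays in no compact subset of $O$.*

*Suppose $\Psi$, $\Phi$ and $\partial_X\Phi$ depend continuously on a parameter, with $H$ locally independent of it. Then on each compact interval of existence the solution persists for nearby parameters and is continuous in them. It is smooth in them if $\Psi$ and $\Phi$ are jointly smooth in their arguments and the parameter.*

*Proof.* Fix a compact $O'\subset O$ with $\Psi[0](t_0)$ in its interior. Multiply $\Phi$ by a cutoff in $C_c^\infty(O)$ equal to $1$ on $O'$. It becomes bounded and globally Lipschitz in $X$. Let $\mathcal F(X)$ be the resulting right-hand side.

In the norm $\sup e^{-n\tau}|X(\tau)|$, the map $\mathcal F$ has Lipschitz constant at most $\mathrm{Lip}(\Phi)\int e^{-nt}H(t)\,dt$. This is at most $1/2$ for large $n$. So $\mathcal F$ has a unique fixed point $X$ on $I$ and on every initial subinterval, and
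$$\|X-\tilde X\|\le2\,\|\mathcal F(\tilde X)-\tilde X\|\qquad\text{for every }\tilde X.\tag{7}$$
This gives continuity in the parameter. The implicit function theorem gives smoothness, since $\|D\mathcal F\|\le1/2$.

The cut-off and original equations agree as long as $X$ stays in $O'$. Letting $O'$ exhaust $O$ proves the lemma. ∎

## 4. The moment system

**Lemma 2.** *Let $V\in C[0,T]$, $M(0)\in\mathcal A_\rho$ and $0<s<\rho-2T$. Then (3) has a solution $M[V]\in C([0,T];\mathcal A_s)$, unique among solutions bounded in some $\mathcal A_{s'}$. For $V,\tilde V$ in a bounded set,*
$$\|M[V](\tau)\|_s\le C\|M(0)\|_\rho,\qquad 
\|M[V](\tau)-M[\tilde V](\tau)\|_s\le C\|M(0)\|_\rho\int_0^\tau|V-\tilde V| .$$
*The same holds for every $T$ with a vacuum-like space in place of both $\mathcal A_\rho$ and $\mathcal A_s$.*

*Proof.* Replace the shift $S$ by a complex number $z$. The fundamental matrix of $\partial_\tau U=(A+zB)U$ with $U(\eta,\eta;z)=1$ is entire in $z$:
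$$U(\tau,\eta;z)=\sum_jU_j(\tau,\eta)z^j .$$
Let $|z|=k^2$. After conjugation by $\mathrm{diag}((1+k)^2,1+k,1)$, the absolute row sums of $A+zB$ are at most $2(1+k)+2|V|$. Grönwall's inequality and Cauchy's estimate give
$$k^{2j}\|U_j(\tau,\eta)\|\le C(1+k)^2e^{2k|\tau-\eta|}\qquad(k>0).$$
Multiply by $e^{-\theta k}$ with $\theta>2|\tau-\eta|$, and integrate over $k>0$:
$$\|U_j(\tau,\eta)\|\le C'\frac{\theta^{2j}}{(2j)!}.\tag{8}$$
The constant is uniform when $\theta-2|\tau-\eta|$ is bounded away from zero. By Duhamel's formula, the same bounds hold for $U_j-\tilde U_j$ with the extra factor $|\int_\eta^\tau|V-\tilde V||$.

The binomial theorem gives
$$\sum_j\frac{\theta^{2j}}{(2j)!}\|S^jM\|_s=\sum_{j,n}\frac{\theta^{2j}s^{2n}}{(2j)!\,(2n)!}|M_{n+j}|\le\|M\|_{s+\theta}.\tag{9}$$
Take $\theta=\rho-s$. Then
$$M(\tau)=\sum_jU_j(\tau,0)\,S^jM(0)$$
converges uniformly in $\mathcal A_s$ and obeys both estimates. It solves (3) because $\partial_\tau U_j=AU_j+BU_{j-1}$. On a vacuum-like space $S$ is bounded, so (8) alone suffices.

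For uniqueness, let $M$ be any solution bounded in $\mathcal A_{s'}$. Since $\partial_\eta U_j=-U_jA-U_{j-1}B$,
$$\partial_\eta\sum_{j\le J}U_j(\tau,\eta)M_{n+j}(\eta)=U_J(\tau,\eta)BM_{n+J+1}(\eta).$$
By (8), the right side tends to zero as $J\to\infty$, uniformly for $|\tau-\eta|\le s'/4$. So $M(\eta)=0$ implies $M(\tau)=0$ for all such $\tau$. Finitely many steps cover $[0,T]$. ∎

**Proof of (A).** Let $T<\rho/2$, and let $u[V]$ be the first component of $M_0[V]$. By Lemma 2, $V\mapsto u[V]$ is a Volterra map, and our system is equivalent to
$$x=x(0)+1*f(x,u),\qquad u=u[\mathcal V(x,u)] .$$
Lemmas 1 and 2 give existence, uniqueness and continuous dependence of $(x,u,M)$.

By (9), $S:\mathcal A_{s'}\to\mathcal A_s$ is bounded for $s<s'$. Suppose $x$ and $M$ are $C^j$, the latter in every $\mathcal A_s$ with $s<\rho-2T$. Then $V$ is $C^j$, and (3) and (6) show that $x$ and $M$ are $C^{j+1}$. This induction gives smoothness, and continuous dependence of all derivatives.

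Suppose $T_*<\rho/2$ and there is no breakdown. Then $V$ is bounded, and so is $u$ by Lemma 2. By $(\ast)$ this contradicts Lemma 1. For vacuum-like data the same argument works for every $T$. ∎

## 5. The function $u$ of an actual state

Define
$$L(t)=-\frac1{8\pi^2}\Big(\log\frac{2t}\mu+\gamma\Big),\qquad 
K(t)=8\pi^2\int_0^\infty\Big(\frac2\mu\Big)^{\theta}\frac{t^{\theta-1}}{\Gamma(\theta)}\,d\theta .$$
For $z>2/\mu$ their Laplace transforms are $\log(\mu z/2)/(8\pi^2z)$ and, by Tonelli's theorem, $8\pi^2/\log(\mu z/2)$. Thus $K\ge0$ is locally integrable, and
$$K*L=1.\tag{10}$$

**Lemma 3.** *Let $V$ be Lipschitz on $(-\infty,T]$ and zero for $\tau\le-3$. Let $\mathcal G$ solve (1) and differ at $\tau=-3$ from the massless Minkowski vacuum by a smooth radial function $W$. Then (4) holds with*
$$u=L*V'+N[V].\tag{11}$$
*Here $N=N_{\alpha,\beta}$ depends on $W$ through two bounded, rapidly decreasing functions $\alpha(k),\beta(k)$. It has the following properties.*

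1. *It is a smooth map of $(V,\alpha,\beta)\in L^\infty[-3,T]\times L^1\times L^1$ into $C[-3,T]$, and $N_{0,0}[0]=0$.*
2. *On bounded sets, $|N[V]-N[\tilde V]|(\tau)\le C\int_{-3}^\tau|V-\tilde V|$.*
3. *$N_{\alpha,\beta}[V](\tau-s)=N_{\alpha,e^{2iks}\beta}[V(\cdot-s)](\tau)$, provided both potentials vanish for $\tau\le-3$.*

*Proof.* The mode of momentum $k$ that equals $e^{-ik\tau}$ in the past is $e^{-ik\tau}\zeta$, where
$$\zeta=1-D*(V\zeta),\qquad D(t)=e^{ikt}\,\frac{\sin kt}k .$$
For $0\le t\le T+3$ we have $|D(t)|\le C/(1+k)$. Iteration gives the Born series $|\zeta|^2=\sum_jZ_j$. Here $Z_j(\tau,k)$ is the integral of $V(\eta_1)\cdots V(\eta_j)$ over $-3<\eta_1<\dots<\eta_j<\tau$ against a continuous kernel bounded by $(2C/(1+k))^j$.

By finite propagation speed, we may cut $W$ off outside a large ball without changing $\mathcal G$ for $-3\le\tau\le T$ and $r\le1$. Then $\hat W$ is a Schwartz function. Products of modes solve (1), so
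$$\mathcal G_1=\lim_{\epsilon\downarrow0}\int_0^\infty\Big[\Big(\frac k{4\pi^2}+\alpha\Big)|\zeta|^2+\mathrm{Re}\big(\beta e^{-2ik\tau}\zeta^2\big)\Big]\frac{\sin kr}{kr}\,e^{-\epsilon k}\,dk .$$
Matching the data at $\tau=-3$ gives
$$4\pi^2\alpha=k^2\hat W_1+\hat W_3,\qquad 4\pi^2e^{6ik}\beta=k^2\hat W_1-\hat W_3+2ik\hat W_2 .$$
The terms containing $\alpha$, $\beta$ or $k\sum_{j\ge3}Z_j$ are absolutely integrable, so in them we may put $\epsilon=r=0$. Three terms remain. To evaluate them we use, for $t_1,t_2>0$, the monotone limit
$$\int_0^\infty\frac{2\sin kt_1\sin kt_2}k\,e^{-\epsilon k}dk=\frac12\log\frac{\epsilon^2+(t_1+t_2)^2}{\epsilon^2+(t_1-t_2)^2}\ \uparrow\ \log\Big|\frac{t_1+t_2}{t_1-t_2}\Big| .\tag{12}$$

*Order zero.* The term $Z_0=1$ contributes $1/(4\pi^2r^2)$.

*Order one.* We have $Z_1=-k^{-1}\int_0^\infty\sin(2kt)V(\tau-t)\,dt$. By (12) and an integration by parts, its contribution is
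$$-\frac1{8\pi^2r}\int_0^\infty\log\Big|\frac{2t+r}{2t-r}\Big|\,V(\tau-t)\,dt=-\frac1{8\pi^2}\,J_r*V',$$
where
$$J_r(t)=1-\log r+\frac1{2r}\int_{-r}^r\log|2t+s|\,ds,\qquad J_r(0)=0 .$$
As $r\to0$ the last term tends to $\log2t$ in $L^1_{\rm loc}$. So the contribution is
$$\frac V{8\pi^2}\Big(\log\frac r\mu+\gamma-1\Big)+L*V'+o(1).$$

*Order two.* The kernel of $Z_2$ is $2\,\mathrm{Re}\big[D(s)\big(\overline{D(s+t)}+D(t)\big)\big]$. By the addition formula for the sine,
$$Z_2=\iint_{s,t>0}\frac{2\sin(ks)\sin(k(s+2t))}{k^2}\,V(\tau-s)V(\tau-s-t)\,ds\,dt .$$
Integration by parts in $t$ shows that $Z_2=O(k^{-3})$. So we may put $r=0$ and apply (12).

This proves (4) and (11) with
$$\begin{aligned}N[V](\tau)={}&\frac1{4\pi^2}\iint_{s,t>0}\log\Big(1+\frac st\Big)V(\tau-s)V(\tau-s-t)\,ds\,dt\\
&+\int_0^\infty\Big[\frac k{4\pi^2}\sum_{j\ge3}Z_j+\alpha|\zeta|^2+\mathrm{Re}\big(\beta e^{-2ik\tau}\zeta^2\big)\Big]dk .\end{aligned}$$
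The kernel bounds and the factor $1/j!$ from the simplex make this an everywhere convergent power series in $V$, affine in $(\alpha,\beta)$. That gives property 1.

The same bounds give property 2 for the second line. In the first line the kernel is at most $C+|\log t|$, where $t$ is the difference of the two arguments of $V$. Its integral over either argument is bounded, which gives property 2 there. Property 3 is read off from the formula. ∎

## 6. Hadamard solutions

Let $a_0$ be a smooth scale factor with regular jet at $0$, and let $\omega_0$ be a Hadamard state for it. Only a neighbourhood of $\tau=0$ matters, so we take $a_0$ to be defined on $\mathbb R$. Let $V_0$ be its potential multiplied by a fixed smooth cutoff that is $1$ for $\tau\ge-1$ and $0$ for $\tau\le-2$.

Evolve $\omega_0$ with $V_0$. By (F1), for $\tau<-2$ it differs from the massless vacuum by a smooth function. This fixes $W$ and $N$ in Lemma 3. Write $x_0,u_0,\mathcal T_0,\mathcal E_0$ for the quantities belonging to this *reference pair*. Choose $0<\delta<1/2$ such that the jet of $a_0$ is regular on $[-2\delta,2\delta]$.

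**Proposition 4.** *Let $g(\tau,x,u)$ be smooth with first component zero. Suppose that $x_0'=f(x_0,u_0)+g(\tau,x_0,u_0)$ on $[-2\delta,0]$. Consider*
$$x'=f(x,u)+g(\tau,x,u),\qquad V=\mathcal V(x,u),\qquad u=L*V'+N[V],\tag{13}$$
*with $(x,u,V)=(x_0,u_0,V_0)$ for $\tau\le0$.*

*Among continuous $(x,u)$ with locally Lipschitz $V$, there is a unique maximal solution. It is smooth, also across $\tau=0$. It is global or stays in no compact subset of $O$. The state obtained by evolving $\omega_0$ with $V$ is Hadamard, and its coefficient in (4) is $u$.*

*Proof.* We work on $[-\delta,T]$, with $T$ arbitrary. By Lemma 3, $Q[Y]=N[V_0+Y]-N[V_0]$ is a smooth Volterra map. The first and last equations of (13) become
$$x=x_0(-\delta)+1*(f+g),\qquad u=u_0+L*(V-V_0)'+Q[V-V_0].\tag{14}$$

If $\nu=0$, substitute $V=m^2a^2$ and $V'=2m^2a^2h$. Then (14) has the form of Lemma 1 with $X=(x,u)$.

If $\nu\ne0$, then $\mathcal V$ is affine in $u$ with slope $\nu^2/(2\Lambda)\neq0$. So we can take $X=(x,V)$ as the unknown and regard $u$ as a smooth function of it. Replace the second equation of (14) by
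$$V=V_0+K*\big(u-u_0-Q[V-V_0]\big).\tag{15}$$
For Lipschitz $V$ the two equations are equivalent by (10): convolve with $K$ in one direction, and convolve with $L$ and differentiate in the other. Again the system has the form of Lemma 1.

In both cases we obtain a unique maximal continuous $X$. By uniqueness it equals the reference on $[-\delta,0]$, and we extend it by the reference to $[-2\delta,0]$.

To prove smoothness, let $|s|$ be small. Translate the given functions $x_0,u_0,V_0,g$ by $s$ in time, and replace $\beta$ by $e^{2iks}\beta$. By property 3, and because $X$ equals the reference on $[-2\delta,0]$, the solution of the translated integral equation is $X(\cdot-s)$. That equation depends smoothly on $s$, since $\beta$ decreases rapidly. By Lemma 1, $s\mapsto X(\tau-s)$ is smooth near $0$ for every $\tau$ in the interior of the interval of existence. So $X$ is smooth, and it solves (13).

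The last assertion follows from (F1) and Lemma 3. ∎

**Proof of (B).** Take the reference pair from the definition of self-consistency. Put
$$g(\tau)=x_0'-f(x_0,u_0)\quad(\tau\le0),\qquad g(\tau)=0\quad(\tau\ge0).$$
Only the last component is nonzero, and for $\tau\le0$ it is a smooth multiple of $\mathcal T_0$. So $g$ is smooth. Proposition 4 gives a smooth scale factor and a Hadamard state with $\mathcal T=0$ for $\tau\ge0$. Since $\mathcal E(0)=0$, equation (2) gives $\mathcal E=0$.

*Uniqueness.* Any smooth Hadamard solution with the same jet and Cauchy data has the same $x(0)$, $u(0)$ and $V(0)$. Continue its potential to the past by $V_0$. The result is locally Lipschitz, so Lemma 3 shows that the solution satisfies (13). It therefore coincides with ours.

*Maximality.* If $T_*<\infty$ and there is no breakdown, then $V$ and $V'$ are bounded. By (11), so is $u$. By $(\ast)$ this contradicts Proposition 4.

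*Continuity.* We describe the data by the pair of smooth functions $(a_0,W)$, with the $C^\infty$ topology. The given terms in (14) and (15) depend continuously on this pair and on the parameters. By Lemma 1, so does $X$, uniformly on compact intervals of existence. So do its time derivatives, which are obtained by implicit differentiation in $s$ above. The same follows for the two-point function, which solves a linear wave equation with potential $V$. ∎

**Proof of (C).** Choose any smooth $a_0>0$ with $a_0^{(j)}(0)=b_j$ for $j=0,1,2$. Let $\omega_0$ be the massless vacuum evolved from the past with $V_0$. It is Hadamard by (F1). Restrict $O$ to $h\ne0$, and shrink $\delta$ accordingly.

The reference pair violates the energy constraint by $\mathcal E_0$. We remove this defect on a short interval. For small $\theta>0$, let $0\le\chi\le1$ be smooth, supported in $[0,3\theta]$, and equal to $1$ on $[\theta,2\theta]$. Put $e=\chi\mathcal E_0$ and
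$$g=\Big(0,\ 0,\ \frac e{a^2h},\ \frac{e\,(y-h^2)}{h^2}-\frac{\mathcal E_0'}h\Big).$$

By (2), $-\mathcal E_0'/h_0=\mathcal T_0$. So if $e$ is replaced by $0$, the reference solves (13) on all of $[-2\delta,2\delta]$. In particular Proposition 4 applies.

The function $e$ enters $g$ undifferentiated. It is bounded uniformly in $\theta$, and $\int|e|=O(\theta)$. Hence the norm in the proof of Lemma 1 can be chosen independently of $\theta$. Apply (7) with $\tilde X$ the reference. For small $\theta$, the solution exists on $[-\delta,\delta]$ and is uniformly within $O(\theta)$ of the reference.

The first two equations of (13) are unforced. Thus $h=a'/a$ and $y=a''/a$, the function $V$ is the potential of $a$, and $F$ is as in (5). The third equation says $q=a^2F'-e/h$. Inserting this in the fourth gives
$$\mathcal T=(e-\mathcal E_0)'/h .$$
By (2), $\mathcal E'=(\mathcal E_0-e)'$. Since $\mathcal E=\mathcal E_0$ for $\tau\le0$, we conclude that
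$$\mathcal E=(1-\chi)\,\mathcal E_0 .$$
So $\mathcal E=\mathcal T=0$ on $I=[\theta,2\theta]$.

As $a,a',a''$ are continuous functions of $X$, we have $a^{(j)}(\theta)\to b_j$ as $\theta\to0$, for $j=0,1,2$. Finally, put $w_n=2^n(1+\|M_n\|_{C^n(I)})$. Then $\sum_n\sup_I|M_n^{(j)}|/w_n<\infty$ for every $j$. So $M$ is smooth in $\ell^1(w)$, and hence in every $\ell^p(w)$. ∎

This completes the proof of the theorem.

## 7. Why the moments alone do not suffice

The solutions in (A) and (B) coincide as long as the moments of the state remain locally bounded in some $\mathcal A_s$. The proof of [GS, Theorem 5.11] takes this for granted for the evolved Minkowski vacuum, as does the proof of [GRS, Theorem 1(iii)]. It can fail.

Take $m=0$ and $\xi\ne1/6$. Let $a$ be smooth and nonconstant on $(-\infty,T]$, with $a=1$ for $\tau\le0$. Let the state be the vacuum for $\tau\le0$. Then $M(0)=0$, so by Lemma 2 the only solution of (3) bounded in some $\mathcal A_s$ is $M=0$.

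Suppose the actual moments vanished on $[0,T]$. Then $u=0$, and (10) and (11) give $V=-K*N[V]$ with $N[0]=0$. Uniqueness in Lemma 1 forces $V=0$. Hence $a''=0$ and $a\equiv1$, a contradiction.

So the actual moments are a nonzero solution of (3) with zero initial data. They are bounded in no vacuum-like or thermal-like space. This is why §5 follows the state itself. It is also why (C), like the statement of [GS, Theorem 5.11], asserts only the existence of some weight sequence.
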